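\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Derived Jacquet modules and the freeness of universal modules}}
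\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group with connected center over a $p$-adic field $F$. We show that the compact induction of a Serre weight is free over its spherical Hecke algebra if and only if it is flat, if and only if the cohomology of a compact unipotent group satisfies an explicit vanishing condition. For $\GL_n(\Q_p)$ this happens exactly for the weights in the closed bottom alcove, which settles a question of Gro{\ss}e-Kl\"onne. For every $F$ the universal unramified module of $\GL_n(F)$ fails to be flat in characteristic $p$ once $n$ is large. If the residue field is $\F_p$, it is flat exactly for $n \le p+1$. The obstruction is found by applying the derived Jacquet functor to the universal module.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split reductive group over a finite extension $F$ of $\Q_p$, and let $K$ be a hyperspecial subgroup. The study of smooth $G$-representations in characteristic $p$ begins with an irreducible representation $\sigma$ of $K$, called a weight, and its compact induction $\X_\sigma = \ind_K^G \sigma$, called the universal module. The endomorphisms of $\X_\sigma$ form a commutative ring $\HH_\sigma$, and every irreducible admissible representation is a quotient of a fiber of some $\X_\sigma$ over $\operatorname{Spec} \HH_\sigma$. It is therefore a basic question whether $\X_\sigma$ is free, or at least flat, over $\HH_\sigma$. If it is, then the fibers have Koszul resolutions, and this is a source of invariant lattices in $p$-adic principal series.

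For $\GL_2$ freeness is a theorem of Barthel and Livn\'e (\cite{BL}). For the trivial weight of $\GL_n$ the question makes sense over any commutative ring, and flatness is known as the conjecture of Lazarus (cf.\ \cite{Lzs}, \cite{BO}). Bella\"iche and Otwinowska proved it for $n = 3$ over every ring (\cite{BO}), and Moss proved it for all $n$ over $W(\overline{\F}_\ell)$ with $\ell \neq p$ (\cite{Mos}). In characteristic $p$, and for $G$ with connected center, Gro{\ss}e-Kl\"onne found a sufficient condition for freeness. He verified it for $F = \Q_p$ and weights in the closed bottom alcove (\cite{GK}). He also noticed that it fails for the Steinberg weight of $\PGL_3(\Q_p)$ and for the trivial weight of $\PGL_4(\Q_2)$. But it is a condition on an associated graded module, and he left open whether his hypotheses are necessary for the freeness of $\X_\sigma$ itself (loc.\ cit.\ \S1 (5a)).

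This paper gives a condition which is necessary and sufficient, for every split $G$ with connected center, every $F$ and every $\sigma$ (Thm.\ \ref{main}). It has three consequences. First, the theorem of Barthel and Livn\'e holds for $G$ only if all simple factors have rank one (Cor.\ \ref{steinberg}). Second, for $\GL_n(\Q_p)$ the module $\X_\sigma$ is flat if and only if $\sigma$ lies in the closed bottom alcove, and the same is true for the $p$-regular weights of any $G$ over $\Q_p$ (Thm.\ \ref{alcove}). Third, for no $F$ does the conjecture of Lazarus hold over all rings. If the residue field has $p^f$ elements, then in characteristic $p$ it is true for $n \le p+1$ and false for $n > p^{\lfloor f/2 \rfloor} + p^{\lceil f/2 \rceil}$ (Thm.\ \ref{trivial}). For $f = 1$ these two ranges exhaust all $n$.

The method is suggested by the work of Scherotzke and Schneider (\cite{SS}). They describe derived parabolic induction on the Hecke side by applying it to a universal module, which produces a bimodule over the Hecke algebras of $G$ and of a Levi subgroup, and by testing on a generator. We treat the left adjoint, the derived Jacquet functor, in the same way. Its value on $\X_\sigma$ is a bimodule which is finite free over the Hecke algebra of the torus. So the Hecke operators become matrices, and the passage to the graded module becomes a specialization of their entries. Flatness of $\X_\sigma$ restricts the eigenvalues of these matrices so strongly that the restriction survives the specialization.

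In section \ref{sec:setting} we state the criterion and prove that it is sufficient, which in essence is due to Gro{\ss}e-Kl\"onne. Section \ref{sec:derived} contains the proof of necessity. In the final section we evaluate the criterion.

\section{The setting}\label{sec:setting}

Let $F/\Q_p$ be of degree $d$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F_q$, where $q = p^f$. Let $k$ be an algebraic closure of $\F_q$. Let $\mathbf{G}$ be a split connected reductive group over $\OO$ whose center is a torus, let $\mathbf{B} = \mathbf{T}\mathbf{N}$ be a Borel subgroup, and let $G, B, T, N$ be the groups of $F$-points. A bar indicates the opposite group. We put $K := \mathbf{G}(\OO)$ and $N_0 := \mathbf{N}(\OO)$, and $I \subseteq K$ is the preimage of $\mathbf{B}(\F_q)$.

We write $\Delta$ for the set of simple roots, $r$ for its cardinality, $\rho$ for the half sum of the positive roots, and $W$ for the Weyl group. Let $\Lambda \supseteq \Lambda^+$ be the cocharacters and the dominant cocharacters of $\mathbf{T}$, and put $t_\lambda := \lambda(\varpi)$. By $\mu \le \lambda$ we mean that $\lambda - \mu$ is a sum of simple coroots. The assumption on the center allows us to choose a family $(\omega_\alpha)_{\alpha \in \Delta}$ in $\Lambda$ dual to $\Delta$. For $S \subseteq \Delta$ we put $\omega_S := \sum_{\alpha \in S} \omega_\alpha$, and $M_S$ is the standard Levi subgroup with simple roots $\Delta \setminus S$. Its center again is a torus. We abbreviate $M_\alpha := M_{\{\alpha\}}$.

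Let $\sigma$ be an irreducible smooth $k$-representation of $K$. We write $[g,v]$ for the element $g \otimes v$ of $\X_\sigma := k[G] \otimes_{k[K]} \sigma$, and we put $\HH_\sigma := \End_G(\X_\sigma)$. For $\lambda \in \Lambda^+$ let $N_\lambda$ be the unipotent radical of the associated standard parabolic subgroup, and let $e_\lambda$ be the projector $\sigma \rightarrow \sigma_{\overline{N}_\lambda \cap K} \cong \sigma^{N_\lambda \cap K} \subseteq \sigma$. One has $e_\lambda e_\mu = e_{\lambda + \mu}$. The Hecke operator $T_\lambda$ sends $[1,v]$ to $\sum_g [g t_\lambda, e_\lambda g^{-1} v]$, with $g$ running over $K/(K \cap t_\lambda K t_\lambda^{-1})$. We need two results which go back to Herzig (\cite{Her1}, \cite{Her2}).
\begin{itemize}
  \item[(A)] The Satake transform identifies $\HH_\sigma$ with the monoid ring $k[\Lambda^+] = \bigoplus_\lambda k \tau_\lambda$, and $\tau_\lambda \in T_\lambda + \sum_{\mu < \lambda} k T_\mu$ (cf.\ \cite{AHV} Thm.\ 1.1).
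  \item[(B)] Let $\alpha \in \Delta$, $M := M_\alpha$ and $\overline{P} := M \overline{B}$. Let $\X^M$ be the universal module of the weight $e_{\omega_\alpha} \sigma$ of $M$. By (A) its Hecke algebra is $\HH^M = \HH_\sigma[\tau_{\omega_\alpha}^{-1}]$. Put
\begin{equation*}
  y_\alpha := \tau_{\omega_\alpha} (\tau_{2\omega_\alpha} - \tau_{2\omega_\alpha - \alpha^\vee}) \in \HH_\sigma \ .
\end{equation*}
  Then $\X_\sigma[y_\alpha^{-1}] \cong \Ind_{\overline{P}}^G(\X^M)[y_\alpha^{-1}]$ as $(G,\HH_\sigma)$-bimodules.
\end{itemize}
Property (B) combines two statements. If $\sigma$ is $M$-coregular, then by \cite{HV} Thm.\ 1.2 it suffices to invert $\tau_{\omega_\alpha}$. Otherwise there is an $M$-coregular weight $\sigma'$ which gives the same weight of $M$, and \cite{AHV} Thm.\ 1.2 provides bimodule maps between $\X_\sigma$ and $\X_{\sigma'}$ whose two composites are $\tau_{2\omega_\alpha} - c\, \tau_{2\omega_\alpha - \alpha^\vee}$ with $c \in \{0,1\}$.

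For $g \in B$ we define
\begin{equation*}
  \theta_\lambda [g,v] := \sum_{u \in N_0/t_\lambda N_0 t_\lambda^{-1}} [g u t_\lambda, e_\lambda u^{-1} v] \ .
\end{equation*}
These are $B$-endomorphisms of $\X_\sigma$. Since $e_\lambda \circ t_\lambda u t_\lambda^{-1} = u \circ e_\lambda$ for $u \in N_0$, they satisfy $\theta_\lambda \theta_\mu = \theta_{\lambda + \mu}$. Define $\|g\|$ by $|IgK/K| = q^{\|g\|}$. Recall that, for $\lambda \in \Lambda^+$, the set $K t_\lambda K$ meets $N t_\mu K$ only if $\mu \le \lambda$, and that $K t_\lambda K \cap N t_\lambda K = N_0 t_\lambda K$. The latter gives the unique largest $I$-orbit in $K t_\lambda K/K$, and $\|t_\lambda\| = \langle 2\rho, \lambda \rangle$. Hence (A) implies:
\begin{itemize}
  \item[(C)] $(\tau_\lambda - \theta_\lambda)[1,v]$ is a sum of terms $[h,v']$ such that $\|h\| < \langle 2\rho, \lambda \rangle$ and $h \in N t_\mu K$ for some $\mu < \lambda$.
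\end{itemize}

Next we turn to the continuous cohomology groups $H^j(N_0,\sigma)$, which are finite dimensional (\cite{Laz}). The endomorphism $u \mapsto t_{\omega_\alpha} u t_{\omega_\alpha}^{-1}$ of $N_0$ and the projector $e_{\omega_\alpha}$ form a compatible pair. It induces an endomorphism $\phi_\alpha$ of $H^j(N_0,\sigma)$. In the same way the retraction $N_0 \rightarrow N_0 \cap M_\alpha \subseteq N_0$ and $e_{\omega_\alpha}$ induce an idempotent $\epsilon_\alpha$. All these operators commute. Since cochains are locally constant, $\phi_\alpha^m = \epsilon_\alpha$ for large $m$. For $S \subseteq \Delta$ we put
\begin{equation*}
  H^j(N_0,\sigma)_S := \bigcap_{\alpha \in S} \ker(\epsilon_\alpha) = \ker \Big( H^j(N_0,\sigma) \longrightarrow \bigoplus_{\alpha \in S} H^j(N_0 \cap M_\alpha, e_{\omega_\alpha} \sigma) \Big) \ .
\end{equation*}
This is the largest subspace on which all $\phi_\alpha$ with $\alpha \in S$ are nilpotent.

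\begin{theorem}\label{main}
The following are equivalent:
\begin{itemize}
  \item[(i)] $\X_\sigma$ is a free $\HH_\sigma$-module;
  \item[(ii)] $\X_\sigma$ is a flat $\HH_\sigma$-module;
  \item[(iii)] $H^j(N_0,\sigma)_S = 0$ for all $S \subseteq \Delta$ and all $j < |S|$.
\end{itemize}
\end{theorem}

Both nontrivial implications use the following principle.

\begin{lemma}\label{principle}
Let $C^\bullet$ be a complex in degrees $0, \ldots, s$, and let $\Gamma^j$ be the right derived functors of a left exact functor.
\begin{itemize}
  \item[a)] Suppose that $C^\bullet$ is exact in degrees $< s$. If $j < s$ and the complexes $\Gamma^i(C^\bullet)$ are acyclic for $i < j$, then $H^0(\Gamma^j(C^\bullet)) = 0$.
  \item[b)] Let $\Gamma^j = H^j(N_0,-)$ on smooth $k$-representations. If the complexes $\Gamma^j(C^\bullet)$ are acyclic for $j < s$, then $C^\bullet$ is exact in degrees $< s$.
\end{itemize}
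\end{lemma}
\begin{proof}
The spectral sequence $E_2^{a,j} = H^a(\Gamma^j(C^\bullet))$ converges to the hypercohomology of $C^\bullet$. In a) the latter vanishes in degrees $< s$, and $E_2^{0,j} = E_\infty^{0,j}$. In b) it vanishes in degrees $< s$ by the assumption. But if $a$ is minimal with $H^a(C^\bullet) \neq 0$, then the hypercohomology in degree $a$ is $H^a(C^\bullet)^{N_0}$. This is nonzero since $N_0$ is a pro-$p$ group.
\end{proof}

We also recall that the Koszul complex of commuting endomorphisms of a finite dimensional vector space is acyclic if and only if their common kernel is zero. The next result is a version of the criterion in \cite{GK} \S\S5--6. We include a short proof.

\begin{proposition}\label{sufficient}
Condition (iii) implies (i).
\end{proposition}
\begin{proof}
Let $\Y_\lambda \subseteq \X_\sigma$ be the subspace supported on $N_0 t_\lambda K$. Through the $\theta_\lambda$ the sum $\Y := \bigoplus_{\lambda \in \Lambda^+} \Y_\lambda$ is a $\Lambda^+$-graded module over $k[\Lambda^+]$. We first show that it has a homogeneous basis. By the graded Nakayama lemma it suffices that the Koszul complex of the $\theta_{\omega_\alpha}$ on $\Y$ is exact below its top degree. Its part of multidegree $\lambda$ is a direct sum of translates of the complex
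\begin{equation*}
  \mathcal{K}_S^\bullet : \quad \Y_0 \longrightarrow \bigoplus_{\alpha \in S} \Y_{\omega_\alpha} \longrightarrow \ldots \longrightarrow \Y_{\omega_S} \ , \qquad\text{where } S = \{\alpha : \langle \alpha, \lambda \rangle > 0\} \ .
\end{equation*}
Shapiro's lemma identifies each $H^j(N_0,\Y_\mu)$ with $H^j(N_0,\sigma)$, and it turns $\theta_{\omega_\alpha}$ into $\phi_\alpha$. So $H^j(N_0,\mathcal{K}_S^\bullet)$ is the Koszul complex of $(\phi_\alpha)_{\alpha \in S}$. By (iii) it is acyclic for $j < |S|$, and Lemma \ref{principle} b) applies.

For $w \in W$ put $D(w) := \{\alpha \in \Delta : w\alpha < 0\}$ and $g_w := \dot{w} t_{\omega_{D(w)}}$, where $\dot{w} \in K$ represents $w$. Every element of $\Lambda$ is uniquely of the form $w(\omega_{D(w)} + \lambda)$ with $\lambda \in \Lambda^+$, namely with $w$ of minimal length. Hence $G$ is the disjoint union of the sets $I g_w t_\lambda K$. A positive root $\beta$ with $w\beta < 0$ satisfies $\langle \beta, \omega_{D(w)} \rangle \ge 1$. It follows that
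\begin{equation*}
  g_w^{-1} I g_w = N'_w \, \mathbf{T}(\OO) \, \overline{N}{}'_w \qquad\text{with}\qquad N_0 \subseteq N'_w \subseteq N \quad\text{and}\quad \overline{N}{}'_w \subseteq \overline{N} \cap I \ .
\end{equation*}
Thus $I g_w t_\lambda K = g_w N'_w t_\lambda K$ and
\begin{equation*}
  \X_\sigma = \bigoplus_{w \in W} \ \bigoplus_{u \in N'_w/N_0} g_w u \Y \ .
\end{equation*}
Let $g \in g_w N'_w t_\lambda$. Then $\|g\| = \|g_w\| + \langle 2\rho, \lambda \rangle$. Moreover $K \cap g^{-1} I g \subseteq I$, and therefore $\|gh\| \le \|g\| + \|h\|$ for all $h \in G$. Now filter $\X_\sigma$ by the maximum of $\|\cdot\|$ on the support. By (C) the operator $\tau_\mu$ raises the filtration by at most $\langle 2\rho, \mu \rangle$, and on the graded module it acts on each $g_w u \Y$ through $\theta_\mu$. So the graded module is a direct sum of shifted copies of $\Y$. A homogeneous basis of it lifts to a basis of $\X_\sigma$.
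\end{proof}

It remains to deduce (iii) from (ii). The above filtration is of no use for this, since a flat module can have a graded module which is not flat.

\section{The derived setting}\label{sec:derived}

\subsection{The derived Jacquet functor}

For a smooth $k$-representation $V$ of $B$ we put
\begin{equation*}
  J^j(V) := \varinjlim_{N'} H^j(N',V) \ ,
\end{equation*}
where $N'$ runs over the compact open subgroups of $N$ and the transition maps are the corestrictions. The group $T$ acts by conjugation. So $J^j(V)$ is a module over the group ring $A := k[\Lambda] = \bigoplus_\lambda k x^\lambda$, with $x^\lambda$ acting as $t_\lambda$. The functors $J^j$ commute with filtered colimits. They are the right derived functors of $J^0$, because injective smooth $B$-representations are acyclic for every $N'$. Up to a shift and a twist they are the cohomology of the left adjoint of derived parabolic induction (\cite{Hey1}, compare also \cite{Eme}), but we only use the above definition.

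\begin{lemma}\label{bimodule}
We have $J^j(\X_\sigma) = A \otimes_k H^j(N_0,\sigma)$. The operator $x^{-\omega_\alpha} \tau_{\omega_\alpha}$ acts on it by a matrix over the polynomial ring $k[x^{-\beta^\vee} : \beta \in \Delta]$ whose constant term is $\phi_\alpha$.
\end{lemma}
\begin{proof}
By the Iwasawa decomposition $\X_\sigma = \bigoplus_{\lambda \in \Lambda} t_\lambda \ind_{N_0}^N \sigma$. For $N' \supseteq N_0$ the inclusion $\sigma \subseteq \ind_{N_0}^{N'} \sigma$ followed by corestriction is the inverse of the Shapiro isomorphism. In the limit we obtain $J^j(\ind_{N_0}^N \sigma) = H^j(N_0,\sigma)$, and hence the first assertion. The same argument shows, for $\lambda \in \Lambda^+$, that the natural map $H^j(N_0,\sigma) \cong H^j(N_0,\Y_\lambda) \rightarrow J^j(\X_\sigma)$ is $c \mapsto x^\lambda \otimes c$. So $\theta_{\omega_\alpha}$ acts as $x^{\omega_\alpha} \otimes \phi_\alpha$. By (C) the matrix of $\tau_{\omega_\alpha} - \theta_{\omega_\alpha}$ only involves monomials $x^\mu$ with $\mu < \omega_\alpha$.
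\end{proof}

Let $M$ be a standard Levi subgroup, $\overline{P} = M\overline{B}$, and let $J_M^j$ be the corresponding functors for $M$. Let $W^M$ be the set of those $w \in W$ which keep the positive roots of $M$ positive. The following is a case of the geometrical lemma of Heyer (\cite{Hey2}). The computation is modelled on that of Hauseux for ordinary parts (\cite{Hau}).

\begin{lemma}\label{geometric}
For a smooth $M$-representation $V$ the $B$-representation $\Ind_{\overline{P}}^G V$ has a finite filtration with graded pieces $V_w$, $w \in W^M$, and there are isomorphisms
\begin{equation*}
  J^j(V_w) \cong J_M^{j - d\ell(w)}(V) \ .
\end{equation*}
All this is functorial in $V$. The action of $x^{w\lambda}$ on the left corresponds to that of $\delta_w(\lambda) x^\lambda$ on the right, for a character $\delta_w : \Lambda \rightarrow k^\times$.
\end{lemma}
\begin{proof}
We filter by the $N$-orbits on $G/\overline{P}$. Then $V_w$ is the compact induction to $N$ of the $w$-conjugate of $V$ from the group
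\begin{equation*}
  Q := N \cap w \overline{P} w^{-1} = U \rtimes w (N \cap M) w^{-1} \ .
\end{equation*}
Here $U$ is the intersection of $N$ with the unipotent radical of $w \overline{P} w^{-1}$. It acts trivially on $V$ and has dimension $b := d\ell(w)$ over $\Q_p$. Put $z := t_{\omega_\Delta}$ and $N_m := z^{-m} N_0 z^m$, and let $Q_m$ and $U_m$ be the intersections of $Q$ and $U$ with $N_m$. Then $V_w = \bigcup_m \Ind_{Q_m}^{N_m} V$. By Shapiro's lemma $J^j(V_w) = \varinjlim_m H^j(Q_m,V)$. The transition maps are the corestrictions: this is immediate for $j = 0$ and any smooth $Q$-representation, and it follows for all $j$ by universality.

The corestriction from $Q_m$ to $Q_{m+1}$ is the composite of those for $U_m \subseteq U_{m+1}$ and for $Q_m/U_m \subseteq Q_{m+1}/U_{m+1}$. So it is compatible with the Hochschild--Serre spectral sequences
\begin{equation*}
  H^a(Q_m/U_m, H^c(U_m,k) \otimes V) \Longrightarrow H^{a+c}(Q_m,V) \ .
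\end{equation*}
The $U_m$ are Poincar\'e groups of dimension $b$ (\cite{Laz}), so corestriction on $H^c$ is dual to restriction on $H^{b-c}$. The restriction from $U_{m+m'}$ to $U_m$ is conjugate to the one from $U_0$ to $z^{m'} U_0 z^{-m'}$, and hence vanishes in positive degrees for large $m'$. Therefore $\varinjlim_m H^c(U_m,k)$ is zero for $c \neq b$. For $c = b$ it is a line, on which $Q$ acts trivially and $T$ acts by a character. The limit of the spectral sequences gives the assertion.
\end{proof}

\subsection{The eigenvalues}

\begin{lemma}\label{levi}
In the situation of (B), if $\X_\sigma$ is flat over $\HH_\sigma$, then $\X^M$ is flat over $\HH^M$.
\end{lemma}
\begin{proof}
Parabolic induction is exact and commutes with direct sums, so it commutes with $\operatorname{Tor}^{\HH_\sigma}$. It also is faithful. Hence (B) shows that $\X^M[y_\alpha^{-1}]$ is flat. In $\HH^M$ the element $y_\alpha$ is a unit times $1 - \tau_{-\alpha^\vee}$. Since $\alpha^\vee$ is not in the rational span of the coroots of $M$, there is an unramified character $\eta : M \rightarrow k^\times$ with $c := \eta(t_{-\alpha^\vee}) \neq 1$. The bijection $[g,v] \mapsto \eta(g)[g,v]$ of $\X^M$ is semilinear for the automorphism $\tau_\lambda \mapsto \eta(t_\lambda) \tau_\lambda$ of $\HH^M$. So $\X^M$ also becomes flat after inverting $1 - c\, \tau_{-\alpha^\vee}$. The two elements generate the unit ideal.
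\end{proof}

Let $\Omega$ be an algebraic closure of the field of fractions of $A$. By Lemma \ref{bimodule} the space $\Omega \otimes_A J^j(\X_\sigma)$ is finite dimensional. We say that a $k$-algebra homomorphism $\chi : \HH_\sigma \rightarrow \Omega$ \emph{occurs in degree} $j$ if it has an eigenvector in this space.

\begin{lemma}\label{depth}
If $\X_\sigma$ is flat and $\chi$ occurs in a degree $j < r$, then $\chi(y_\alpha) \neq 0$ for some $\alpha \in \Delta$.
\end{lemma}
\begin{proof}
We first check that the common zero locus of the $y_\alpha$ has codimension at least $r$ in the smooth variety $\operatorname{Spec} \HH_\sigma$. This variety is stratified by the set $S$ of those $\alpha$ for which $\tau_{\omega_\alpha}$ does not vanish. The stratum of $S$ is the torus whose character group consists of all $\lambda \in \Lambda$ orthogonal to $\Delta \setminus S$. It has codimension $r - |S|$. At a common zero in this stratum we have $\tau_{2\omega_\alpha - \alpha^\vee} = \tau_{2\omega_\alpha} \neq 0$ for $\alpha \in S$. This forces these $\alpha^\vee$ to be characters of the torus and to take the value $1$. They are linearly independent, so this raises the codimension by $|S|$.

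Hence the Koszul complex of the $y_\alpha$ on $\HH_\sigma$, placed in degrees $0, \ldots, r$, is exact in degrees $< r$. By flatness so is their Koszul complex $C^\bullet$ on $\X_\sigma$. We apply Lemma \ref{principle} a) with $\Gamma^j := \Omega \otimes_A J^j$. The complex $\Gamma^j(C^\bullet)$ is the Koszul complex of the $y_\alpha$ on the finite dimensional space $\Gamma^j(\X_\sigma)$, so it is acyclic as soon as its $H^0$ vanishes. By induction on $j$ we see that the $y_\alpha$ have no common kernel on $\Gamma^j(\X_\sigma)$ for $j < r$.
\end{proof}

\begin{proposition}\label{eigenvalues}
Suppose that $\X_\sigma$ is flat and that $\chi$ occurs in degree $j$. Then there is a subset $D \subseteq \Delta$ with $|D| \le j$ such that $\chi(\tau_\lambda) \in k^\times x^\lambda$ for all $\lambda \in \Lambda^+$ orthogonal to $D$.
\end{proposition}
\begin{proof}
We use induction on $r$. If $j \ge r$ we take $D = \Delta$, since $\tau_\lambda$ acts as $t_\lambda$ for central $\lambda$. Let $j < r$. By Lemma \ref{depth} there is an $\alpha$ with $\chi(y_\alpha) \neq 0$. Put $M := M_\alpha$. As $J^j$ commutes with inverting $y_\alpha$, property (B) shows that $\chi$ has an eigenvector in $\Omega \otimes_A J^j(\Ind_{\overline{P}}^G \X^M)$. This space is finite dimensional by Lemmas \ref{bimodule} and \ref{geometric}, and $\chi$ then has an eigenvector in $\Omega \otimes_A J^j((\X^M)_w)$ for some $w \in W^M$.

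Extend the automorphism $x^\lambda \mapsto \delta_w(\lambda)^{-1} x^{w\lambda}$ of $A$ to an automorphism $\iota$ of $\Omega$. By Lemma \ref{geometric} we have $\chi = \iota \circ \chi'|\HH_\sigma$, where $\chi' : \HH^M \rightarrow \Omega$ occurs for $\X^M$ in degree $j - d\ell(w)$. By Lemma \ref{levi} the induction hypothesis applies to $\chi'$. It gives a set $D'$ of at most $j - d\ell(w)$ simple roots such that $\chi(\tau_\lambda) \in k^\times x^{w\lambda}$ for all $\lambda \in \Lambda^+$ orthogonal to $D'$. We obtain $D$ by adding to $D'$ the simple roots which appear in a reduced expression of $w$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
Assume (ii), and let $j < |S|$. By Prop.\ \ref{eigenvalues}, for each of the finitely many $\chi$ which occur in degree $j$ there is an $\alpha \in S$ such that $x^{-\omega_\alpha} \chi(\tau_{\omega_\alpha})$ lies in $k^\times$. Choose a polynomial $P$ over $k$ with $P(0) = 1$ which vanishes at all these constants. Then $\prod_{\alpha \in S} P(x^{-\omega_\alpha} \tau_{\omega_\alpha})$ acts on $J^j(\X_\sigma)$ by a nilpotent matrix. By Lemma \ref{bimodule} this is a matrix of polynomials with constant term $\prod_{\alpha \in S} P(\phi_\alpha)$. So the latter is nilpotent as well. But it is unipotent on $H^j(N_0,\sigma)_S$, which therefore is zero.
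\end{proof}

\section{Applications}

\subsection{The Steinberg weight}

\begin{corollary}\label{steinberg}
The modules $\X_\sigma$ are flat for all weights $\sigma$ if and only if all irreducible components of the root system have rank one. In all other cases $\X_{\St}$ is not flat, where $\St$ is the Steinberg representation of $\mathbf{G}(\F_q)$.
\end{corollary}
\begin{proof}
If all components have rank one, then $N_0$ is a product of root groups and $\sigma|N_0$ is a corresponding tensor product. The operator $\epsilon_\alpha$ only acts on the factor of $\alpha$, and it is the identity on its $H^0$. So (iii) follows from the K\"unneth formula.

Now let $\alpha, \beta \in \Delta$ be adjacent, and let $N_+$ be the kernel of $N_0 \rightarrow \mathbf{N}(\F_q)$. View $e := e_{\omega_\Delta}$ as a linear form on $\St$. The resulting map $\St \rightarrow \Ind_{N_+}^{N_0} k$ is injective on $N_0$-invariants, hence injective, hence bijective for dimension reasons. So $H^1(N_0,\St) = H^1(N_+,k)$. Since $e \circ e_{\omega_\alpha} = e$, the operator $\epsilon_\alpha$ becomes the pullback along the retraction onto $N_+ \cap M_\alpha$. The $(\alpha + \beta)$-coordinate of the homomorphism $N_+ \rightarrow \operatorname{Lie}(\mathbf{N})(\F_q)$ therefore is a nonzero element of $H^1(N_0,\St)_{\{\alpha,\beta\}}$.
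\end{proof}

\begin{remark}
The corollary is at odds with a statement in the preprint \cite{OS}, according to which $\ind_I^G k$ is projective over the Iwahori--Hecke algebra for $\GL_3$ and $q = p$. Indeed, $\X_{\St}$ is cut out by an idempotent of that algebra, and $\X_{\St}^I$ is free over $\HH_{\St}$ (take $I$-invariants in the proof of Prop.\ \ref{sufficient}). We therefore add a check for $\GL_3$ and $q \ge 4$ which uses no cohomology.

Put $\X := \X_{\St}$, and let $\tau_1, \tau_2$ be the two operators $\tau_{\omega_\alpha}$. Flatness would imply $\X = \X[\tau_1^{-1}] \cap \X[\tau_2^{-1}]$ inside $\X[(\tau_1 \tau_2)^{-1}] = \Ind_{\overline{B}}^G A$. The flag variety $K/(K \cap \overline{B})$ has two projections with fibers $\mathbb{P}^1(\OO)$. By \cite{HV} Thm.\ 1.2 the above intersection contains every locally constant $k$-valued function whose restriction to each fiber comes from a function on $\mathbb{P}^1(\F_q)$ with sum zero. The $k$-valued functions in $\X$ form the $q^3$-dimensional space $[1,\St]$, as one sees by considering a maximal $\lambda$ such that $K t_\lambda K$ meets the support. On the other hand, the lifts modulo $\varpi^2$ of any of the $(q+1)(q^2+q+1)$ flags over $\F_q$ form an affine $3$-space. The affine functions on it which are constant in both fiber directions form a plane. The vanishing of the sums imposes three linear conditions for each point and each line of $\mathbb{P}^2(\F_q)$. This leaves a space of dimension at least $(2q-4)(q^2+q+1) > q^3$.
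\end{remark}

\subsection{The weights over $\Q_p$}

For a dominant character $\nu$ of $\mathbf{T}$ let $\nabla(\nu) \supseteq L(\nu)$ be the dual Weyl module and the simple module of $\mathbf{G}_k$ with highest weight $\nu$. We assume that $\nu$ is $p$-restricted, so that $\sigma := L(\nu)$ is a weight. Then $e_{\omega_\alpha}$ is the projector onto the sum of the $\mu$-eigenspaces with $\langle \nu - \mu, \omega_\alpha \rangle = 0$ (cf.\ \cite{Her2} \S2). The same recipe defines $e_{\omega_\alpha}$, and hence $\epsilon_\alpha$ and the subscript $S$, for $\nabla(\nu)$, its quotients and its $\Z_p$-form. Put $\mathfrak{n} := \operatorname{Lie}(\mathbf{N})(\OO) \otimes_{\Z_p} k$, graded by the roots.

\begin{lemma}\label{lie}
Let $F = \Q_p$ or $\nu = 0$. Suppose that, for all $j$ and all $\mathbf{T}$-weights $\mu$ of $H^j(\mathfrak{n},\sigma)$, at most $j$ different simple roots appear in $\nu - \mu$. Then $\X_\sigma$ is free.
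\end{lemma}
\begin{proof}
We use the standard comparison with Lie algebra cohomology (cf.\ \cite{PT}, \cite{GK} \S7). The height of roots defines a central series of $N_0$ with torsion free quotients. The induced filtration of $k[[N_0]]$ has the graded ring $U(\mathfrak{n})$. We filter $\sigma$ by the height of $\nu - \mu$. This gives a spectral sequence $H^*(\mathfrak{n},\sigma) \Rightarrow H^*(N_0,\sigma)$. The pair which defines $\epsilon_\alpha$ respects the filtrations, and it acts on the first page as the projector onto the $\mathbf{T}$-weights $\mu$ with $\langle \nu - \mu, \omega_\alpha \rangle = 0$. For $j < |S|$ the idempotent $\prod_{\alpha \in S}(1 - \epsilon_\alpha)$ therefore vanishes on $H^j(\mathfrak{n},\sigma)$, and then also on $H^j(N_0,\sigma)$.
\end{proof}

\begin{lemma}\label{weyl}
If $F = \Q_p$ and $\X_\sigma$ is flat, then $\nabla(\nu) = L(\nu)$.
\end{lemma}
\begin{proof}
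Put $\nabla := \nabla(\nu)$. We first check that $\nabla^{N_0}$ is the highest weight line $\nabla_\nu$. Otherwise a component of minimal height of a further invariant vector is killed by $\mathfrak{n}$. So the $\mathbf{B}$-module $\nabla^{\mathfrak{n}}/\nabla_\nu$ is nonzero. Let $v \in \nabla^{\mathfrak{n}}$ be a $\mathbf{T}$-eigenvector whose image is nonzero and $\mathbf{N}$-invariant. Since $v$ is not $\mathbf{N}$-invariant, some divided power $E_\alpha^{(m)}$ of a simple root vector maps it to a nonzero element of $\nabla_\nu$. Then $\nu - m\alpha$ occurs in $\nabla$, so that $m \le \langle \nu, \alpha^\vee \rangle < p$. This gives the contradiction $E_\alpha^{(m)} v = E_\alpha^m v/m! = 0$.

We now use induction on $r$, the case $r \le 1$ being clear. The space $e_{\omega_\alpha} \nabla$ is the dual Weyl module of $M_\alpha$ (\cite{Jan} II.5.21). It is simple by Lemma \ref{levi} and induction. So all $e_{\omega_\alpha}$ vanish on $\nabla/\sigma$, and we have the exact sequence
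\begin{equation*}
  H^0(N_0,\nabla)_\Delta \longrightarrow H^0(N_0,\nabla/\sigma) \longrightarrow H^1(N_0,\sigma)_\Delta \ .
\end{equation*}
The first term vanishes by the first paragraph. The last one vanishes by Thm.\ \ref{main}, since $r \ge 2$. Hence $\nabla/\sigma = 0$.
\end{proof}

Recall that $\nu$ is called $p$-regular if $p$ divides none of the numbers $\langle \nu + \rho, \beta^\vee \rangle$.

\begin{theorem}\label{alcove}
Let $F = \Q_p$ and $\sigma = L(\nu)$. Suppose that $\mathbf{G} = \GL_n$ or that $\nu$ is $p$-regular. Then $\X_\sigma$ is flat, or equivalently free, over $\HH_\sigma$ if and only if $\langle \nu + \rho, \beta^\vee \rangle \le p$ for all positive roots $\beta$. For $\GL_n$ this condition reads $\nu_1 - \nu_n + n - 1 \le p$.
\end{theorem}
\begin{proof}
Sufficiency is due to Gro{\ss}e-Kl\"onne (\cite{GK} Thm.\ 1.1). In our terms: under this condition the $\mathbf{T}$-weights of $H^j(\mathfrak{n},\sigma)$ are the $w(\nu + \rho) - \rho$ with $\ell(w) = j$ (\cite{PT}), so Lemma \ref{lie} applies.

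Conversely let $\X_\sigma$ be flat. By Lemma \ref{weyl} the module $\nabla(\nu)$ is simple. For $p$-regular $\nu$ this only happens in the bottom alcove (cf.\ \cite{Jan} II.7.18). So let $\mathbf{G} = \GL_n$, and suppose that $l := \nu_1 - \nu_n + n - 1 > p$. Then $n \ge 3$. Let $V$ be the $\Z_p$-form of $\nabla(\nu)$. Condition (iii) holds for the $\F_p$-form $\overline{V} := V/pV$ of $\sigma$.

We number the simple roots as usual and put $S := \{\alpha_2, \ldots, \alpha_{n-1}\}$. We have $N_0 = U \rtimes \gamma^{\Z_p}$ with $U := \{u \in N_0 : u_{12} = 0\}$ and $\gamma := 1 + E_{12}$. All $\epsilon_i := \epsilon_{\alpha_i}$ also act on the cohomology of $U$. So does the upper left block $\GL_2(\Z_p)$, and it commutes with $\epsilon_i$ for $i \ge 2$. The restriction $H^j(N_0,\overline{V}) \rightarrow H^j(U,\overline{V})^\gamma$ commutes with all $\epsilon_i$. It is surjective because $\Z_p$ has cohomological dimension one. As $\gamma$ acts unipotently, (iii) implies:
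\begin{itemize}
  \item[(1)] $H^{n-3}(U,\overline{V})_S = 0$;
  \item[(2)] $\epsilon_1$ is injective on $(H^{n-2}(U,\overline{V})_S)^\gamma$.
\end{itemize}
Consider the finitely generated $\Z_p$-module $E := H^{n-2}(U,V)_S$. By (1) it is torsion free, and $E/pE$ embeds into $H^{n-2}(U,\overline{V})_S$.

By \cite{Laz} we have $H^{n-2}(U,V)[1/p] = H^{n-2}(\operatorname{Lie} U, V[1/p])$, and $\epsilon_i$ acts there as the projector onto the $\mathbf{T}$-weights $\mu$ with $\mu_1 + \ldots + \mu_i = \nu_1 + \ldots + \nu_i$. By Kostant's theorem this space contains the irreducible representation of $\GL_2 \times \GL_1^{n-2}$ with highest weight
\begin{equation*}
  \mu = (\nu_1, \ \nu_n - n + 2, \ \nu_2 + 1, \ldots, \nu_{n-1} + 1) \ .
\end{equation*}
It has dimension $l$. It lies in $E[1/p]$, because $\sum_{a \le i} (\nu_a - \mu_a) = \nu_i - \nu_n + n - i > 0$ for $2 \le i < n$. The operator $\epsilon_1$ acts on it as the projector onto the highest weight line. Let $E'$ be its intersection with $E$. This is a saturated submodule of rank $l$, stable under $\epsilon_1$ and $\GL_2(\Z_p)$. If $s \in \GL_2(\Z_p)$ is the transposition, then on $E'$ we have
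\begin{equation*}
  (\gamma - 1)^{l-1} = \pm (l-1)! \, \epsilon_1 s \ ,
\end{equation*}
as one checks on the monomial basis of $\Sym^{l-1}$. Since $l - 1 \ge p$, the operator $(\gamma - 1)^{l-1}$ vanishes on the $l$-dimensional space $E'/pE'$. Hence $(E'/pE')^\gamma$ has dimension at least two. But $\epsilon_1$ has rank one on $E'/pE'$. This contradicts (2).
\end{proof}

\subsection{The trivial weight}

Now $F$ is arbitrary again, $\mathbf{G} = \GL_n$, and $\sigma = k$.

\begin{theorem}\label{trivial}
There is an integer $n(F)$ such that $k[G/K]$ is flat, or equivalently free, over $k[K \backslash G/K]$ if and only if $n \le n(F)$. It satisfies
\begin{equation*}
  p + 1 \ \le \ n(F) \ \le \ p^{\lfloor f/2 \rfloor} + p^{\lceil f/2 \rceil} \ .
\end{equation*}
In particular $n(F) = p+1$ if $q = p$. For $n > n(F)$ the module $\Z[G/K]$ is not flat over $\Z[K \backslash G/K]$.
\end{theorem}

Lemma \ref{levi} for $\GL_{n-1} \times \GL_1$ and Thm.\ \ref{main} show that flatness for $n$ implies flatness for $n-1$. The last assertion follows by base change. So it remains to prove the following two propositions. For $F = \Q_p$ the first one is contained in \cite{GK}, and the underlying fact about cohomology goes back to Dwyer (\cite{Dwy}).

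\begin{proposition}
If $n \le p+1$, then $k[G/K]$ is free.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{lie} in its dual form for homology. Let $\mathfrak{n}_m$ be the Lie algebra of strictly upper triangular $m \times m$ matrices over $k$, and put $R := k[t]/(t^{d/f})$. Then $\mathfrak{n}$ is a product of copies of $\mathfrak{n}_n \otimes R$. Call $\mu \in \Z^m$ \emph{full} if $\mu_1 + \ldots + \mu_i > 0$ for $1 \le i < m$. We apply the K\"unneth formula, first to these copies and then to the connected components of the set of simple roots which appear in a given $\mathbf{T}$-weight. This reduces us to showing that no full $\mu$ occurs in $H_j(\mathfrak{n}_m \otimes R, k)$ if $j + 1 < m \le p+1$.

Let $\mathcal{P}_m(l,b)$ be the class of direct summands of finite direct sums of the $\GL_m$-modules $\Sym^{b_1}(k^m) \otimes \ldots \otimes \Sym^{b_l}(k^m)$ with $b_i \ge 0$ and $\sum b_i \le b$. Polynomial representations of degree $< p$ are semisimple. So for $b < p$ this class is closed under subquotients and extensions. We let $\mathfrak{n}_m \otimes R$ act on such modules through $R \rightarrow k$. The above statement is the case $l = 1$, $b = 0$ of the following claim.

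\emph{Let $E \in \mathcal{P}_m(l,b)$ with $l \ge 1$, $j + l < m$ and $j + b < p$. Then no full $\mu$ occurs in $H_j(\mathfrak{n}_m \otimes R, E)$.}

Write $k^m = V \oplus k$ with $V = k^{m-1}$. The last column $V \otimes R$ is an abelian ideal of $\mathfrak{n}_m \otimes R$ with quotient $\mathfrak{n}_{m-1} \otimes R$. We first show that
\begin{equation}\label{f:rows}
  H_c(V \otimes R, E) \in \mathcal{P}_{m-1}(l + c - 1, b + c) \qquad\text{for } c \le j \ .
\end{equation}
As a $\GL_{m-1}$-module the left side is $\bigoplus_{c'} H_{c'}(V,E) \otimes \bigwedge^{c-c'}(V \otimes tR)$. So we may assume that $R = k$ and that $E$ is a tensor product of $l$ symmetric powers. Each factor has a filtration whose graded pieces are symmetric powers of $V$ with trivial action of the Lie algebra $V$. Filtering all factors but one reduces us to $l = 1$ and $E = \Sym^b(V \oplus k)$. Since $b < p$, the standard complex then is, up to nonzero scalars, the Koszul complex $\bigwedge^c V \otimes \Sym^a V \rightarrow \bigwedge^{c-1} V \otimes \Sym^{a+1} V$ truncated to $a \le b$. Hence $H_0 = k$, and $H_c$ embeds into $\bigwedge^{c-1} V \otimes \Sym^{b+1} V$ for $c \ge 1$. This proves \eqref{f:rows}.

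We prove the claim by induction on $m$. Filter $H_c(V \otimes R, E)$ by the degree in $t$. On the graded pieces $E'$ the algebra $\mathfrak{n}_{m-1} \otimes R$ acts through $R \rightarrow k$. By the Hochschild--Serre spectral sequence a full $\mu$ would occur in some $H_{j-c}(\mathfrak{n}_{m-1} \otimes R, E')$. If $l + c - 1 = 0$, then $\GL_{m-1}$ acts trivially on $E'$. So $\mu_1 + \ldots + \mu_{m-1} = 0$, which is impossible. This covers the case $m = 2$. If $l + c - 1 \ge 1$, then by \eqref{f:rows} the induction hypothesis applies to $E'$ and $j - c$. It shows that $(\mu_1, \ldots, \mu_{m-1})$ is not full, which again is impossible.
\end{proof}

The upper bound comes from the complex of flags opposite to a fixed flag. Over a large field this complex is spherical (\cite{AA}), whereas for $\GL_4(\F_2)$ it is known not to be (cf.\ \cite{Abr}). The next proof extends the latter example to every $q$.

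\begin{proposition}
Let $q = q_1 q_2$ with $q_2 > 1$, and let $n = q_1 + q_2 + 1$. Then $k[G/K]$ is not flat.
\end{proposition}
\begin{proof}
Call a submodule $V_i \subseteq \OO^n$ of rank $i$ \emph{generic} if it projects isomorphically onto the first $i$ coordinates. Sending $u$ to the spans $V_i$ of its first $i$ rows identifies $N_0$ with the set of generic flags $V_1 \subseteq \ldots \subseteq V_{n-1}$. We identify $\Delta$ with $\{1, \ldots, n-1\}$. Then $(N_0 \cap M_S) \backslash N_0$ is the set of generic partial flags $(V_i)_{i \in S}$. Let $C_S$ be the space of locally constant $k$-valued functions on it, viewed as functions on $N_0$. We write $C(i) := C_{\Delta \setminus \{i\}}$ and $C(i,i') := C_{\Delta \setminus \{i,i'\}}$.

Suppose that $k[G/K]$ is flat. The inclusions, with the usual signs, define a complex $C^\bullet$ of $N_0$-representations with $C^a = \bigoplus_{|S| = a} C_S$. By Shapiro's lemma $H^j(N_0,C_S)$ is the image of $\prod_{i \in S} \epsilon_i$ on $H^j(N_0,k)$, and the inclusions induce the maps $\epsilon_i$. So the only cohomology of the complex $H^j(N_0,C^\bullet)$ is $H^j(N_0,k)_\Delta$, in degree zero. By Thm.\ \ref{main} and Lemma \ref{principle} b) the complex $C^\bullet$ is exact in degree $n-2$. For any $c \in \Delta$ this implies
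\begin{equation}\label{f:distributive}
  C(c) \cap \sum_{i \neq c} C(i) = \sum_{i \neq c} C(c,i) \ .
\end{equation}
We will exhibit a function which violates \eqref{f:distributive}.

Put $a := q_1$, $b := q_2 - 1$ and $c := a + 1$, so that $n = c + 1 + b$. Let $\mathbf{r}_i$ be the $i$-th row of $u$ and $\mathbf{c}_j$ the $j$-th column of $u^{-1}$, both reduced modulo $\varpi$. Then $\mathbf{r}_i$ only depends on $V_i$, and $\mathbf{c}_j$ only depends on $V_{j-1}$. Changing $V_i$ alone adds a multiple of $\mathbf{r}_{i+1}$ to $\mathbf{r}_i$ and a multiple of $\mathbf{c}_i$ to $\mathbf{c}_{i+1}$. For linear forms $l_i$ on $k^n$ we introduce the functions
\begin{equation*}
  \langle l_1, \ldots, l_a \rangle := \prod_{i=1}^a l_i(\mathbf{r}_i) \qquad\text{and}\qquad \{ l_1, \ldots, l_b \} := \prod_{j=1}^b l_j(\mathbf{c}_{c+1+j}) \ .
\end{equation*}
Let $X$ and $Y$ be the $c$-th and the $(c+1)$-th coordinate, and put
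\begin{equation*}
  \Phi := \langle Y, \ldots, Y \rangle \, \{-X, \ldots, -X\}^{q_1} - \langle Y, X, \ldots, X \rangle \, \{Y, \ldots, Y\}^{q_1} \ \in \ C(c) \ .
\end{equation*}

\emph{The function $\Phi$ lies in the left side of \eqref{f:distributive}.} Let $\mathcal{A}$ be the span of those functions of $(V_1, \ldots, V_c)$ which are independent of some $V_i$ with $i < c$. It is stable under multiplication by functions of $V_c$. Modulo $\mathcal{A}$ the expression $\langle l_1, \ldots, l_a \rangle$ is symmetric in the $l_i$, because $l(\mathbf{r}_i) l'(\mathbf{r}_{i+1}) - l'(\mathbf{r}_i) l(\mathbf{r}_{i+1})$ is independent of $V_i$. It lies in $\mathcal{A}$ if some $l_i$ is one of the first $a$ coordinates. Indeed, by symmetry we may take $i = a$, and then $l_a(\mathbf{r}_a)$ is constant. Put $z := Y(\mathbf{r}_c)$, a function of $V_c$ with values in $\F_q$. On the reduction of $V_c$ the form $Y - zX$ is a linear combination of the first $a$ coordinates, with coefficients depending only on $V_c$. Hence, modulo $\mathcal{A}$,
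\begin{equation*}
  \langle Y, \ldots, Y \rangle \equiv z^a \langle X, \ldots, X \rangle \qquad\text{and}\qquad \langle Y, X, \ldots, X \rangle \equiv z \langle X, \ldots, X \rangle \ .
\end{equation*}
Similarly let $\mathcal{B}$ be the span of those functions of $(V_c, \ldots, V_{n-1})$ which are independent of some $V_i$ with $i > c$. It is stable under $p$-th powers. Modulo $\mathcal{B}$ the expression $\{l_1, \ldots, l_b\}$ is symmetric. It vanishes if some $l_j$ is one of the last $b$ coordinates, since these are constant on $\mathbf{c}_{c+2}$. The relations $\mathbf{r}_c \cdot \mathbf{c}_j = 0$ for $j > c$ express $X + zY$ on these columns through the last $b$ coordinates, with coefficients depending only on $V_c$. So $\{-X, \ldots, -X\} \equiv z^b \{Y, \ldots, Y\}$ modulo $\mathcal{B}$. Altogether we obtain, modulo $\sum_{i \neq c} C(i)$,
\begin{equation*}
  \Phi \equiv (z^{a + q_1 b} - z) \, \langle X, \ldots, X \rangle \, \{Y, \ldots, Y\}^{q_1} \ .
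\end{equation*}
This is zero since $a + q_1 b = q$.

\emph{The function $\Phi$ does not lie in the right side of \eqref{f:distributive}.} Let $\xi_0, \ldots, \xi_{q-1} \in \OO$ represent $\F_q$, and note that $a, b < q$. For $0 \le m \le a$ let $v_m \in \OO^n$ have the entries $1, \xi_m, \ldots, \xi_m^a$ in the positions $1, \ldots, a, c+1$. For $0 \le m \le b$ let $v'_m$ have the entries $1, \xi_m, \ldots, \xi_m^b$ in the positions $n, n-1, \ldots, c+2, c$. All other entries are zero, so each $v_m$ is orthogonal to each $v'_{m'}$. For permutations $\pi$ of $\{0, \ldots, a\}$ and $\pi'$ of $\{0, \ldots, b\}$ we put
\begin{equation*}
  V_i := \sum_{m < i} \OO v_{\pi(m)} \quad (1 \le i \le a) \qquad\text{and}\qquad V_{n-i} := \Big( \sum_{m < i} \OO v'_{\pi'(m)} \Big)^\perp \quad (1 \le i \le b) \ .
\end{equation*}
The relevant Vandermonde determinants are units. So this is a generic partial flag $V(\pi,\pi')$ in which only $V_c$ is missing. The linear form
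\begin{equation*}
  \Theta(h) := \sum_{\pi, \pi'} \sgn(\pi) \sgn(\pi') \, h(V(\pi,\pi'))
\end{equation*}
on $C(c)$ vanishes on each $C(c,i)$, because a suitable adjacent transposition changes only $V_i$.

On these flags the columns $\mathbf{c}_j$ with $j \ge c+2$ are combinations of the $v'_m$. So $Y$ vanishes on them, and the second term of $\Phi$ is zero. The row $\mathbf{r}_i$ is the reduction of the divided difference of $v_{\pi(0)}, \ldots, v_{\pi(i-1)}$. Hence $Y(\mathbf{r}_i)$ is the complete symmetric polynomial $h_{a+1-i}(\xi_{\pi(0)}, \ldots, \xi_{\pi(i-1)})$. In the same way $X(\mathbf{c}_{n+1-i}) = h_{b+1-i}(\xi_{\pi'(0)}, \ldots, \xi_{\pi'(i-1)})$. It follows that $\Theta(\Phi)$ is the reduction of $\pm D_a D_b^{q_1}$, where $D_a$ is the antisymmetrization in $\xi_0, \ldots, \xi_a$ of
\begin{equation*}
  h_a(\xi_0) \, h_{a-1}(\xi_0,\xi_1) \cdots h_1(\xi_0, \ldots, \xi_{a-1}) \ .
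\end{equation*}
For degree reasons only monomials whose exponents are a permutation of $0, \ldots, a$ contribute. The first factor forces $\xi_0$ to have the exponent $a$, the second one then forces $\xi_1$ to have the exponent $a-1$, and so on. Thus the only such monomial is $\xi_0^a \xi_1^{a-1} \cdots \xi_{a-1}$, and its coefficient is one. Therefore $D_a = \prod_{m < m' \le a} (\xi_m - \xi_{m'})$ is a unit, and so is $D_b$. We conclude that $\Theta(\Phi) \neq 0$.
\end{proof}

For $f \ge 2$ we have not determined the exact value of $n(F)$. We also do not treat local fields of characteristic $p$, for which the groups $H^j(N_0,\sigma)$ are no longer finite dimensional.

\end{document}
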